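# The least nonlinearity contrast that stabilizes a vortex of high winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortices with winding number $m$ on the flat background of a two-dimensional self-defocusing medium with a radial nonlinearity coefficient $G(r)$. We prove that the flat-floor profile of Zeng *et al.* supports stable vortices for every $m$, in an explicit parameter domain. For all large $m$ and any profile, a negative-energy perturbation with azimuthal index $n\ge2$ implies exponential instability. This leads to a sharp law. The least ratio $\max G/G(\infty)$ that admits a stable vortex is $[(C_*+o(1))m]^{2m}$, where $C_*=16/(3\sqrt3\,e\,j_0)\approx0.471$ and $j_0$ is the first zero of the Bessel function $J_0$. Explicit monotone profiles attain this law.

## I. Introduction

Spatial modulation of self-repulsion is a known way to stabilize optical and matter-wave modes [1]. Zeng *et al.* [2] considered a coefficient with a broad central maximum and a constant value at the periphery. Their computations found unit vortices stable up to $|k|=24$, where $k$ is the propagation constant, and double vortices stable in part of the parameter plane. They left $m\ge3$ open.

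In a uniform infinite condensate, numerical studies find multiple vortices unstable [3,4]. In a trap, negative energy need not imply instability, and stable and unstable windows alternate [5]. A repulsive plug can suppress the splitting [6]. The closest precedent for our question is Ref. [7], where the least plug amplitude in a trap was fitted numerically as a function of the winding number.

Rigorous results for the uniform medium include positivity of the second variation for $m=1$ [8] and the Morse indices for $m=2,3$ [9]. To pass from negative energy to instability, one must exclude eigenvalues embedded in the continuous spectrum. For bright ground states this has been done by propagating signs inward from infinity [10,11]. We borrow that idea. Here the coupling changes sign and the profile is arbitrary, so a further argument is needed.

Our objective is to determine which winding numbers a given contrast can stabilize. Section II sets up the model and tools, Section III states and proves the results, and Section IV concludes.

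## II. The model and methods

### A. The basic equations and solutions

The field obeys
$$iE_z=-\tfrac12\nabla^2E+G(r)|E|^2E .$$
Throughout, $G$ is locally Lipschitz, $G\ge1$, and $G=1+O(r^{-2})$ at infinity. The *contrast* is $g=\max G$. The profile of Ref. [2] is
$$G=1+(g-1)\exp[-(r-r_0)_+^2]. \tag{1}$$

For $k<0$, put $E=\sqrt{|k|}\,e^{ikz}\psi$, and rescale $r$ by $\sqrt{2|k|}$ and $z$ by $|k|$. This dilates $G$ without changing $g$. A vortex $\psi=U(r)e^{im\theta}$, $m\ge1$, then satisfies
$$\Delta U=(W-w)U,\qquad W=GU^2,\qquad w=1-m^2/r^2, \tag{2}$$
where $\Delta=\partial_r^2+r^{-1}\partial_r$.

The constant 1 is a supersolution of (2), and $(1-K/r^2)_+^2$ is a subsolution for large $K$. Hence there is a solution with $0<U\le1$, $U\sim\mathrm{const}\cdot r^m$ at the origin, and $W=1+O(r^{-2})$ and $U'\to0$ at infinity.

For a subsolution $\underline U\ge0$,
$$\big(rU^2(\underline U/U)'\big)'\ge rGU\underline U(\underline U^2-U^2).$$
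Thus $\underline U\le U$ on an interval if $\limsup\underline U/U\le1$ at its ends. The same relation gives uniqueness of the vortex. The function $\underline U=G^{-1/2}V$ is a subsolution when
$$V''+(2\sigma+r^{-1})V'\ge(V^2-T)V, \tag{3}$$
where $\sigma=-G'/(2G)$ and $T=w+\sigma^2+\sigma'+\sigma/r$. Comparison then gives $W\ge V^2$.

### B. Linearized equations for small perturbations

Add $pe^{i(n\theta-\omega z)}+\bar qe^{-i(n\theta-\bar\omega z)}$ to $U$, with integer $n\ge0$. For $v=(p,q)$ this gives
$$H_nv=\omega\sigma_3v,\qquad H_n=\begin{pmatrix}L_{m+n}&W\\W&L_{m-n}\end{pmatrix}, \tag{4}$$
where $L_j=-\Delta+j^2/r^2+2W-1$ and $\sigma_3=\mathrm{diag}(1,-1)$. As in Ref. [2], the vortex is called *stable* if (4) has no nonreal $L^2$ eigenvalue for any $n$.

All integrals below use the measure $r\,dr$, unless $dr$ is written. Put
$$a=p+q,\quad b=p-q,\quad \nu=n/r,\quad c=2mn/r^2-\omega,$$
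$$S=-\Delta+W-w,\quad B=S+\nu^2,\quad A=B+2W .$$
Then $L_{m\pm n}\mp\omega=B+W\pm c$, and (4) becomes
$$Aa+cb=0,\qquad Bb+ca=0. \tag{5}$$

Write $\mathcal H(v)=\langle H_nv,v\rangle$ and $[v]=\|p\|^2-\|q\|^2=\mathrm{Re}\langle a,b\rangle$. An eigenfunction has $\mathcal H(v)=\omega[v]$. If $\omega$ is nonreal, both sides vanish, which for $H_n\ge0$ would force $H_nv=0$. So the vortex is stable if all $H_n\ge0$.

### C. Analytical tools

An operator inequality "on an interval" refers to test functions supported there. We use four standard facts about $M=-\Delta+\text{potential}$.

1. If $\phi>0$, then $M\ge M\phi/\phi$. In particular, $S\ge0$.
2. For a real cutoff $\chi$,
$$\langle M\chi f,\chi f\rangle=\int\chi'^2|f|^2+\mathrm{Re}\int\chi^2\bar fMf. \tag{6}$$
3. The form of $M$ on $f$ is the sum of its values on $f\cos\varphi$ and $f\sin\varphi$, minus $\int\varphi'^2|f|^2$ (IMS localization).
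4. The lowest Dirichlet eigenvalue of $-\Delta$ on an interval of length $\ell$ away from the origin is at most $\pi^2/\ell^2$.

**Lemma 1.** *If $G$ is nonincreasing, then $H_0\ge0$, $H_1\ge0$, and $S+2W\ge w-\frac12$.*

*Proof.* First, $U'\ge0$. Otherwise $U$ has a local maximum at some $r_1$ and a lower local minimum at some $r_2>r_1$. Then $W(r_1)\le w(r_1)<w(r_2)\le W(r_2)$, which contradicts the monotonicity of $G$.

The bound $H_0\ge0$ follows from $S\ge0$. For $n=1$ we adapt Ref. [8]. The functions $\hat a=U'$ and $\hat b=mU/r$ satisfy
$$A\hat a=\frac{2m}{r^2}\hat b-G'U^3,\qquad B\hat b=\frac{2m}{r^2}\hat a .$$
The maximum principle gives $\hat a>0$. By fact 1,
$$\langle Aa,a\rangle+\langle Bb,b\rangle\ge\int\frac{4m}{r^2}|ab|,$$
so $H_1\ge0$.

Finally, let $s=U'/U$ and $h=W+\sqrt2s-w$. From $W'\le2sW$ and $s'=W-w-s^2-s/r$ we get $h'\le(2s+\sqrt2)h$. Since $h\to0$ at infinity, $h\ge0$ everywhere. Fact 1 with $\phi=Ue^{-r/\sqrt2}$ gives $S\ge\sqrt2s-\frac12$, and the last claim follows. ∎

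## III. Results and discussion

**Theorem 1.** *Unit vortices are stable for every nonincreasing $G$ and every $k<0$. For the profile (1), the vortex with any $m\ge2$ is stable if*
$$2|k|\,(r_0+2\sqrt m+2)^2\le1,\qquad \ln g\ge320\,m^2/|k| .$$

**Theorem 2.** *There is an absolute constant $m_0$ such that, for $m\ge m_0$ and every $G$, the vortex is unstable whenever $H_n\not\ge0$ for some $n\ge2$. For nonincreasing $G$, it is therefore stable if and only if all $H_n\ge0$.*

**Theorem 3.** *Let $g_c(m)$ be the infimum of the contrast over all $G$ and $k$ for which the vortex is stable. Then*
$$\lim_{m\to\infty}\frac{g_c(m)^{1/(2m)}}{m}=C_*=\frac{16}{3\sqrt3\,e\,j_0}.$$
*The same limit holds for nonincreasing profiles that are constant near the origin and equal to 1 outside a disc.*

Consequently, the largest winding number that contrast $g$ can stabilize is asymptotic to $\ln g/(2\ln\ln g)$.

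### A. Stable vortices in the flat-floor profile

We prove Theorem 1. For $m=1$ we have $H_n\ge H_1$ for all $n\ge1$, so Lemma 1 suffices.

Let $m\ge2$, $\mu=2|k|$, and $d=r-\sqrt\mu\,r_0$ in the rescaled variable. For $d>0$ we have $\sigma=(1-1/G)d/\mu$. The hypothesis gives $G\ge10$ for $r\le25m$, and there
$$\sigma^2+\sigma'\ge(1-1/G)(1-3/G)\,d^2/\mu^2\ge0.63\,d^2/\mu^2 .$$
Hence $T\ge1+d^2/(2\mu^2)$ when $d\ge2\sqrt{m\mu}$ and $r\le25m$.

By $S\ge0$ and fact 4, some $r_1\in[22m,25m]$ has $W(r_1)\ge4/9$. Build a $C^1$ function $V$ from three pieces:

- $V=2\sin(d/\sqrt\mu-2\sqrt m)$, rising from 0 to 2;
- $V=2$, up to $r_2=r_1-3\arccos(1/3)$;
- $V=2\cos((r-r_2)/3)$ on $[r_2,r_1]$, ending at $2/3$.

On the first two pieces, (3) follows from $T\ge4+1/\mu$. On the third it follows from $V'\ge-V$, $\sigma\le d/\mu$ and $d\ge19m$. The first piece ends before $r=1$. Thus $W\ge4$ on $[1,20m]$.

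For $n\ge2$, localize with $\varphi=\ln(r/4m)$, clipped to $[0,\pi/2]$. The error density is at most $r^{-2}$, and it vanishes for $r<4m$.

The inner piece is supported in $r<20m$. Fact 1 with $\phi'/\phi=-\min\{r,(2-r)_+\}$ gives $-\Delta+W-1\ge\mathbf 1_{r>1}$ there. Since $H_n\ge-\Delta+W-1$ componentwise, this piece absorbs its error.

On the outer piece, $r\ge4m$, Lemma 1 gives
$$A-r^{-2}\ge\tfrac12-m^2/r^2\ge7m^2/r^2,\qquad B-r^{-2}\ge3n^2/(4r^2).$$
The product of these bounds exceeds $(2mn/r^2)^2$. Hence $H_n\ge0$. ∎

### B. Negative energy implies instability

The proof of Theorem 2 has two parts. We find a mode of nonpositive energy, and then show that its frequency cannot be real.

**Lemma 2.** *Let $n\ge2$ and $H_n\not\ge0$. Then either (4) has a nonreal eigenvalue, or for some real $\omega\ne0$ it has a solution $v\ne0$, regular at the origin, with $a\in L^2$ and $\mathcal H(v)\le0$.*

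*Proof.* The form $\mathcal H$ is bounded in the norm
$$\|v\|_X^2=\int|v'|^2+\frac{(m+n)^2|p|^2+(m-n)^2|q|^2}{r^2}+|a|^2+\frac{|v|^2}{1+r^2}.$$
Away from the origin,
$$2\mathcal H\ge\int(2W-8m^2/r^2)|a|^2+\tfrac12\nu^2|b|^2 .$$
Localization therefore gives $R,C,\delta>0$ with
$$\mathcal H(v)+C\int_{r<R}|v|^2\ge\delta\|v\|_X^2. \tag{7}$$

Replace $A,B$ by $A+\epsilon$, $B+\epsilon^4$, and call the resulting operator $H^\epsilon$. Its essential spectrum starts at $\epsilon^4$. For small $\epsilon$, it has a finite, nonzero number of negative eigenvalues. These increase strictly with $\epsilon$, so $H^\epsilon$ is invertible along a sequence $\epsilon\to0$.

Pontryagin's theorem [12] states that a bounded self-adjoint operator, in a nondegenerate complete inner product space of finite negative index $\ge1$, has a nonpositive eigenvector. Apply it to $(H^\epsilon)^{-1}\sigma_3$ on the form domain of $H^\epsilon$. We obtain
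$$H^\epsilon v_\epsilon=\omega_\epsilon\sigma_3v_\epsilon,\qquad\omega_\epsilon\ne0,\qquad\omega_\epsilon[v_\epsilon]\le0. \tag{8}$$

The numbers $\mathrm{Im}\,\omega_\epsilon$ are bounded, because $\sigma_3H^\epsilon$ is self-adjoint up to a uniformly bounded term. If $\mathrm{Re}\,\omega_\epsilon>0$, then $\|p_\epsilon\|\le\|q_\epsilon\|$, and the $q$ equation bounds $\mathrm{Re}\,\omega_\epsilon$. The other sign is symmetric.

Normalize $\int_{r<R}|v_\epsilon|^2=1$. By (7), $\|v_\epsilon\|_X$ and $\epsilon^2\|b_\epsilon\|$ are bounded. Along a subsequence, $\omega_\epsilon\to\omega$ and $v_\epsilon\rightharpoonup v\ne0$ in $X$. The limit solves (4), and $\mathcal H(v)\le0$ by lower semicontinuity.

At infinity, the exponents of (5) satisfy $\kappa^2(\kappa^2-2)=\omega^2$. For nonreal $\omega$ none is imaginary, so $v$ decays exponentially and is an eigenfunction. It remains to exclude $\omega=0$.

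Suppose $\omega=0$, and apply (6) to (5) with $\chi=\min(r,R')$, letting $R'\to\infty$. The $b$ equation gives $(n^2-1)\|b\|\le2mn\|a\|$. The $a$ equation then gives $ra\in L^2$ and
$$-2mn[v]\ge(n^2-1)\|a\|^2>0 .$$
Pairing (8) with $v$ yields
$$\epsilon\langle a_\epsilon,a\rangle+O(\epsilon^2)=\omega_\epsilon\big(\langle a_\epsilon,b\rangle+\langle b_\epsilon,a\rangle\big).$$
Hence $\epsilon/\omega_\epsilon\to2[v]/\|a\|^2<0$, and eventually $|\arg(-\omega_\epsilon)|\le\pi/4$.

For such $\epsilon$, the function $h=(2mn/r^2-\omega_\epsilon)^{-1}$ is bounded and is $O(r^2)$ at the origin. It satisfies $\mathrm{Re}\,h\ge|h|/\sqrt2$ and $|h'|\le2|h|/r$. Multiply the $a_\epsilon$ equation by $h\bar a_\epsilon$ and put $f=a_\epsilon/U$. Then
$$-[v_\epsilon]>\int U^2|h|\Big(\frac{|f'|^2+\nu^2|f|^2}{\sqrt2}-\frac{2|ff'|}{r}\Big)\ge0,$$
since $n\ge2$. Thus $\mathrm{Re}(\omega_\epsilon[v_\epsilon])>0$, contradicting (8). ∎

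We now choose the azimuthal index.

- **Case 1:** $L_0\not\ge0$. Then $H_m\not\ge0$, and we take $n=m$.
- **Case 2:** $L_0\ge0$. We take any $n\ge2$ with $H_n\not\ge0$.

Assume that the second alternative of Lemma 2 holds. We derive a contradiction for large $m$, with constants independent of $G$.

**Signs at large radius.** Levinson's theorem [13] applies to $\sqrt r(a,b)$, whose coefficients are constant up to $O(r^{-2})$. The exponents are an imaginary pair and $\pm\kappa$, with $\kappa^2=1+\sqrt{1+\omega^2}$. The condition $a\in L^2$ leaves only the decaying solution. We take it real, with $a>0$ at infinity. Then $b/a\to-\omega/\kappa^2$ and $a'/a,\ b'/b\to-\kappa$.

With $\tilde f=f/U$, system (5) reads
$$\begin{aligned}(rU^2\tilde a')'&=rU^2[(\nu^2+2W)\tilde a+c\tilde b],\\ (rU^2\tilde b')'&=rU^2[\nu^2\tilde b+c\tilde a].\end{aligned} \tag{9}$$
Where $c\ge0$, the conditions
$$\tilde a>0,\qquad\tilde b\ge0,\qquad\tilde a'\le0,\qquad\tilde b'\le0 \tag{10}$$
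propagate toward smaller $r$. Since $c$ decreases in $r$, they then persist to the origin, and $rU^2\tilde a'$ stays negative and away from zero. Regularity requires this quantity to tend to zero. Therefore **(10) cannot hold at a point where $c\ge0$.**

This excludes $\omega<0$. For $\omega>0$, put $u=-b$ and $r_c=\sqrt{2mn/\omega}$. Where $c\le0$, the same propagation applies to $(a,u)$. Thus
$$a>0,\qquad u>0,\qquad\tilde a'<0\qquad\text{for }r\ge r_c. \tag{11}$$
In particular, $q>|p|$ there.

**The bound $\omega\le4/3$.** Since $\mathcal H(v)\le0$, we may normalize $\|p\|\le\|q\|=1$. Put $P=\int Wp^2$ and $Q=\int Wq^2$. The bounds $L_{m+n}\ge W$ and $L_{m-n}\ge2W-1$ give
$$P\le\omega+\sqrt{PQ},\qquad\omega-1+2Q\le\sqrt{PQ}.$$
If $\omega>1$, then $Q\le P/4$, so $P\le2\omega$. Hence $\omega-1\le P/8\le\omega/4$.

**Two windows.** Let $y=r\sqrt\omega/(m+n)$, and define
$$J_{\rm out}=\{0.6\le y^2\le0.7\},\qquad J_{\rm in}=\{0.4\le y^2\le0.45\}.$$
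The inner window is used only in Case 1. Divide $J_{\rm out}$ into consecutive intervals $I_1,\dots,I_6$ of equal length $\ell$. Then $|J_{\rm in}|\ge\ell\ge m/(100\sqrt\omega)$. The following estimates hold.

- For $y^2\ge0.6$, $-\omega\le c\le-\omega/6$.
- In Case 1, $c\ge\omega/9$ on $J_{\rm in}$, and $c\le\nu^2$ for $y^2\ge0.4$.
- The operator $M=L_{m+n}-\omega$ satisfies $M\ge\omega/14$ on $\{y^2\le0.7\}$. Use $L_{2m}\ge3m^2/r^2$ in Case 1 and $L_0\ge0$ in Case 2.
- On the windows,
$$B\le-\Delta+W+3,\qquad W\ge\tfrac16+\Delta. \tag{12}$$
The second inequality follows from $S\ge0$ and $r^2\ge1.2m^2$ in Case 1, and from $L_0\ge0$ in Case 2.

The next lemma needs no pointwise control of $W$. Put $\tau=u/a=(q-p)/(q+p)$ and $\gamma=1+1/150$.

**Lemma 3.** *Let $a,u>0$ on an interval $I$, and suppose one of the following holds:*

*(i) $I\subset J_{\rm in}$ and $\tau\le1$;*

*(ii) $I\subset J_{\rm out}$ and $\tau\ge1$;*

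*(iii) $I\subset J_{\rm out}$ and $\gamma^{-1}\le\tau\le1$.*

*Then $|I|\le C/\sqrt\omega$, with an absolute constant $C$.*

*Proof.* Consider a subinterval on which $\gamma^j\le\tau\le\gamma^{j+1}$. In the three cases we need $j\le-1$, $j\ge0$ and $j=-1$, respectively. The function $Z=\gamma^{1-j}u-a$ satisfies
$$a/150\le Z\le a/50,\qquad BZ=[2W+c(\gamma^{1-j}-\tau)]\,a .$$
Let $d_j=\omega(\gamma^{|j|}-1)/9$. The bounds on $c$ give $c(\gamma^{1-j}-\tau)\ge d_j$. The exceptions are $j=0,-1$ on $J_{\rm out}$, where the left side is at least $d_j-6/150$. In all cases,
$$(B+6)Z\ge50(2W+d_j)Z .$$
Fact 1 and (12) imply $-100\Delta\ge7+50d_j$ on this subinterval. By fact 4, its length is at most $C\omega^{-1/2}\gamma^{-|j|/2}$. This proves (iii).

In (i) and (ii),
$$(ra^2\tau')'=-ra^2[2W\tau+c(1-\tau^2)]<0 .$$
So $\tau$ is unimodal, and each level $j$ occupies at most two subintervals. Summing over $j$ completes the proof. ∎

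For large $m$, such an interval is therefore shorter than $\ell$.

**The component $p$ becomes positive.** Let $\phi$ be the regular solution of $M\phi=0$, which is positive for $y^2\le0.7$. On $r\ge r_c$ we have $(S+\nu^2-c)q=-Wa<0$. Identity (6), with linear cutoffs, gives
$$\int_{I_{i+1}}q^2\le\frac6{\omega\ell^2}\int_{I_i}q^2,\qquad\int_{I_5}\phi^2\le\frac{14}{\omega\ell^2}\int_{I_6}\phi^2. \tag{13}$$

We claim that some $r_*\in I_3\cup\dots\cup I_6$ has $p\ge0$ and $(p/\phi)'\le0$. Otherwise $p/\phi$ increases wherever $p\ge0$ in this set. By Lemma 3(ii), $p\ge0$ somewhere in $I_3$, and hence throughout $I_4\cup I_5\cup I_6$.

On these three intervals $Mq=2cq-Wp<0$, so $r\phi^2(q/\phi)'$ increases. By (13), there are $r_5\in I_5$ and $r_6\in I_6$ with
$$(q/\phi)(r_6)\le Cm^{-2}(q/\phi)(r_5).$$
Thus $q/\phi$ decreases from the start of $I_4$ to $r_5$. On $I_4$ we obtain
$$0\le\frac pq\le\frac{(p/\phi)(r_6)}{(q/\phi)(r_5)}\le Cm^{-2}.$$
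This contradicts Lemma 3(iii) and proves the claim.

Since $(r\phi^2(p/\phi)')'=rW\phi q$, it follows that **$p>0$ to the left of $r_*$ as long as $q>0$.**

**End of Case 2.** Let $r_1<r_c$ be the largest zero of $q$, with $r_1=0$ if there is none. On $(r_1,r_*)$ we have $(L_{m-n}+\omega)q=-Wp<0$. Also $L_{m-n}\ge L_0\ge0$. Apply (6) to $q\mathbf 1_{r>r_1}$, with a cutoff falling linearly across $I_2$. This gives
$$\omega\int_{I_1}q^2\le\ell^{-2}\int_{I_2}q^2 .$$
Together with (13), it yields $\omega^2\ell^4\le6$, which is false for large $m$.

**End of Case 1.** Let $r_1<r_c$ be the largest zero of $u$, again with $r_1=0$ if there is none. On $(r_1,r_*)$ we have $q>p$, hence $q>p>0$ and $0<\tau<1$. By Lemma 3(i), this interval cannot contain $J_{\rm in}$. So $y^2\ge0.4$ at $r_1$.

It follows that $c\tau\le\nu^2$ on $(r_1,r_c)$. By (9) and (11), $\tilde a>0$ and $\tilde a'<0$ at $r_1$. Also $b(r_1)=0$ and $b'(r_1)\le0$. Thus (10) holds at a point where $c>0$, a contradiction.

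This proves Theorem 2, whose last assertion uses Lemma 1. ∎

### C. The least contrast

We prove Theorem 3. For $x=r/m\le\sqrt3$, define
$$t=2-\sqrt{4-x^2},\qquad W_*=\frac2{4-t},\qquad s_*=\frac{1-t}{x}.$$
The function $W_*$ increases from $1/2$ to $2/3$, and $s_*$ decreases to 0. Since $x^2=t(4-t)$,
$$W_*=\frac{1-t^2/x^2}{2-t}=w+s_*^2,\qquad s_*+\sqrt{s_*^2+2W_*}=\frac2x. \tag{14}$$
A primitive of $s_*$ is $\sqrt{4-x^2}-2\ln(2+\sqrt{4-x^2})+\ln x$. Hence, for fixed $\rho>0$,
$$\int_\rho^{\sqrt3m}s_*(r/m)\,dr=m\ln\frac{16m}{3\sqrt3\,e\rho}+o(1). \tag{15}$$

**Lower bound.** Fix a small $\delta>0$, and consider a stable vortex with large $m$. By Theorem 2, $H_n\ge0$ for all $n\ge2$. In particular, $L_0\ge0$.

Test $L_0$ on the disc of radius $\rho=j_0+\delta$. This gives $2\max_{r\le\rho}W\ge1-j_0^2/\rho^2$. By (2), $U$ increases on $(0,m)$, so
$$2g\,U(\rho)^2\ge1-j_0^2/\rho^2. \tag{16}$$

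For $2\le n\le m$, test $H_n$ on $(-f\sin\alpha,f\cos\alpha)$, where $\cos2\alpha=n/m$. With $t_n=\sin2\alpha\in[0,1]$, we get $-\Delta+(2-t_n)W\ge1-t_n^2/x^2$. Because $2-t_n\ge1$,
$$-\Delta+W\ge\frac{1-t_n^2/x^2}{2-t_n}.$$
The values $t_n$ become dense in $[0,1]$ as $m$ grows, and $t_m=0$. By (14), a finite cover of $0\le x\le\sqrt3$ and a choice of $n$ on each piece make the right side at least $W_*-\delta/2$. The localization error is $O(m^{-2})$. Hence
$$S\ge s_*^2-\delta\qquad\text{on }(0,\sqrt3m).$$

We now use an Agmon weight [14]. Define $r_\delta$ by $s_*^2=2\delta$. Let $\chi=1$ up to $\rho+\delta$, let $\chi'/\chi=-(s_*^2-2\delta)^{1/2}$ from there to $r_\delta$, and let $\chi$ fall linearly to zero on $(r_\delta,r_\delta+1)$. Identity (6), with $SU=0$ and $U\le1$, gives
$$\int_\rho^{\rho+\delta}U^2\le2m\,\chi(r_\delta)^2 .$$
Combine this with (15), (16) and $(s_*^2-2\delta)_+^{1/2}\ge s_*-\sqrt{2\delta}$. Uniformly in $G$, we obtain
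$$\ln g\ge2m\ln(C_*m)-C\sqrt\delta\,m-O_\delta(\ln m). \tag{17}$$

**Upper bound.** Fix $0<\delta<1/2$, and now let $\rho=j_0-\delta$. Define
$$\Sigma(x)=\begin{cases}s_*(x)+\delta,&x\le\sqrt3,\\ \delta\,(1+\sqrt3-x)_+,&x\ge\sqrt3,\end{cases}$$
and take the profile
$$G(r)=\exp\Big(2\int_{\max(r,\rho)}^\infty\Sigma(r'/m)\,dr'\Big). \tag{18}$$
It is nonincreasing, constant near the origin, and equal to 1 outside a disc. By (15),
$$\ln g\le2m\ln(C_*m)+C\delta m+o(1). \tag{19}$$
We show that its vortex is stable for large $m$.

Extend $W_*$ by $2/3$ for $x\ge\sqrt3$, and put $\eta=\delta^2/16$. For $r>\rho$,
$$T\ge w+\Sigma^2-1/m\ge W_*+4\eta-1/m .$$
Choose a smooth, nondecreasing, eventually constant function $F(x)$ with $W_*+\eta\le F\le W_*+2\eta$. Then $V_1=\sqrt{F(r/m)}$ satisfies (3) on $r>\rho$, since $V_1'\ge0$ and $V_1''=O(m^{-2})$.

For fixed $\Lambda>1$, let $V_2=\sqrt\Lambda\,e^{-\delta(r-\rho)/4}$. It exceeds $V_1$ only on a bounded interval. There $\sigma=m/r+\delta+o(1)$ and $T\ge2\delta m/r-O(1)$, so $V_2$ also satisfies (3) for large $m$.

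Thus $\underline U=G^{-1/2}\max(V_1,V_2)$ is a subsolution on $r>\rho$. Continue it inward as $\underline U(\rho)(r/\rho)^{m+\delta\rho/2}$. This piece is a subsolution once $\delta m\ge\Lambda\rho$. The corner at $\rho$ is convex, because $\underline U'/\underline U$ jumps from $m/\rho+\delta/2$ to $m/\rho+3\delta/4+o(1)$. The ratio $\underline U/U$ tends to 0 at the origin and to a limit below 1 at infinity. Comparison gives
$$W\ge\max(W_*+\eta,\ V_2^2)\qquad\text{for }r\ge\rho. \tag{20}$$

By Lemma 1, we need only consider $n\ge2$. Split the integral $\mathcal H$ at $r=j_0$.

The inner part is bounded below, componentwise, by $\int_0^{j_0}|f'|^2+(W-1)|f|^2$. As $\Lambda'\to\infty$, the lowest Neumann eigenvalue of $-\Delta+\Lambda'\mathbf 1_{(\rho,j_0)}$ on this disc tends to $j_0^2/\rho^2>1$. By (20), the inner part is nonnegative if $\Lambda=\Lambda(\delta)$ is large enough.

For the outer part, let $\varphi=\frac\pi2(1-\zeta^2)$, where $\zeta$ falls linearly from 1 to 0 across $\sqrt3\le x\le\sqrt3+\eta$ and is constant on either side. Apply $S\ge0$ to the piece $f\sin\varphi$, and discard the kinetic energy of $f\cos\varphi$. The outer part of $2\mathcal H$ is then at least
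$$\int_{j_0}^\infty(\nu^2+\beta+2W)|a|^2+(\nu^2+\beta)|b|^2-\frac{4\nu}{x}|ab|,$$
where $\beta=(W-w)\cos^2\varphi-\varphi'^2$. It suffices to show that $\nu^2+\beta\ge0$ and
$$(\nu^2+\beta)(\nu^2+\beta+2W)\ge4\nu^2/x^2. \tag{21}$$

For $x\le\sqrt3$ we have $\beta=W-w\ge s_*^2$. By Cauchy–Schwarz, the left side of (21) is at least $\nu^2(\sqrt\beta+\sqrt{\beta+2W})^2$. So (14) proves (21).

On the transition interval, $W-w\ge\eta/2$, and therefore
$$\beta\ge\tfrac12\eta\zeta^4-\frac{\pi^2\zeta^2}{\eta^2m^2}\ge-O(m^{-4}).$$
Here $\nu\ge1/m$, and beyond this interval $\beta=0$. Thus $\beta\ge-\eta\nu^2$ for all $x\ge\sqrt3$ when $m$ is large. The left side of (21) is then at least
$$(1-\eta)(\tfrac43+2\eta)\nu^2\ge\tfrac43\nu^2\ge4\nu^2/x^2 .$$

Hence all $H_n\ge0$, and the vortex is stable. Letting $m\to\infty$ and then $\delta\to0$ in (17) and (19) proves Theorem 3. ∎

## IV. Conclusion

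The model of Ref. [2] supports stable vortices of every winding number, and its unit vortices are stable for all parameters. At large $m$, the least stabilizing contrast is $[(C_*+o(1))m]^{2m}$. The profile (18) shows where this cost arises. The self-repulsion must confine the empty core to radius $j_0$, and it must then be sustained out to the sonic radius $\sqrt3\,m$, across a region where the density grows by a factor $m^{2m}e^{O(m)}$.

Stability here is spectral, as in Ref. [2]; nonlinear stability is not proved. The constants in Theorem 1 are not optimized, and the $m_0$ supplied by the proof is very large. The equivalence in Theorem 2 is not established for $2\le m<m_0$, so these results do not settle the numerical stability chart for double vortices in Ref. [2].

## References

[1] O. V. Borovkova, Y. V. Kartashov, L. Torner, B. A. Malomed, Phys. Rev. E **84**, 035602(R) (2011).

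[2] L. Zeng, B. A. Malomed, D. Mihalache, Y. Cai, X. Lu, Q. Zhu, J. Li, *Flat-floor bubbles, dark solitons, and vortices stabilized by inhomogeneous nonlinear media*, arXiv:2108.06146.

[3] H. Takeuchi, M. Kobayashi, K. Kasamatsu, *Is a doubly quantized vortex dynamically unstable in uniform superfluids?*, arXiv:1710.10810.

[4] L. Giacomelli, I. Carusotto, *Ergoregion instabilities in rotating two-dimensional Bose–Einstein condensates*, arXiv:1905.02447.

[5] H. Pu, C. K. Law, J. H. Eberly, N. P. Bigelow, Phys. Rev. A **59**, 1533 (1999).

[6] T. P. Simula, S. M. M. Virtanen, M. M. Salomaa, *Stability of multiquantum vortices in dilute Bose–Einstein condensates*, arXiv:cond-mat/0109272.

[7] P. Kuopanportti, M. Möttönen, *Stabilization and pumping of giant vortices in dilute Bose–Einstein condensates*, arXiv:1006.0636.

[8] P. Mironescu, J. Funct. Anal. **130**, 334 (1995).

[9] M. del Pino, Y. Liu, M. Musso, J. Wei, W. Yang, *Nondegeneracy and Morse index of Ginzburg–Landau vortices*, arXiv:2608.04976.

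[10] C. Collot, P. Germain, E. Pacherie, *Absence of embedded spectrum for nonlinear Schrödinger equations linearized around one dimensional ground states*, arXiv:2503.02957.

[11] T. Kim, *Absence of non-threshold embedded eigenvalues for nonlinear Schrödinger equations*, arXiv:2610.26111.

[12] J. Bognár, *Indefinite Inner Product Spaces* (Springer, 1974), Ch. IX.

[13] E. A. Coddington, N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 3, Theorem 8.1.

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
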